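\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcounter{paraga}[section]
\newcommand{\paraga}{\medskip\stepcounter{paraga}\noindent{\bf\arabic{paraga}.}\ }
\newcommand{\step}{\medskip\noindent$\bullet$\ }

\newcommand{\A}{\mathbb A}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\tfrac12}
\newcommand{\tb}{\overline\theta}
\newcommand{\rb}{\overline r}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\goes}{\rightsquigarrow}

\title{\bf An elementary construction of asymptotically dense projected orbits on $\A^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
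\maketitle

\begin{abstract}
Let $\kappa\geq2$ be an integer. Marco and Sabbagh proved that, for a generic potential
$U\in C^\kappa(\T^2)$, one can choose $f_n$ with $\norm{f_n}_{C^{\kappa-1}(\A^3)}\leq\frac1n$
so that the systems
$$
H_n(\theta,r)=\half\norm r^2+\tfrac1nU(\theta_2,\theta_3)+f_n(\theta,r)
$$
have orbits whose actions become dense in the projected energy level as $n\to\infty$.

We give a short self-contained proof, based on one averaging step, the period of a pendulum
and Poincar\'e recurrence. It applies to every $U\in C^\kappa(\T^2)$, the functions $f_n$
are $o(\frac1n)$ in the $C^\kappa$ norm, and the orbits are periodic.
\end{abstract}

\section{Introduction and main result}

This paper gives an elementary proof of the theorem of Marco and Sabbagh \cite{MS14} on
nearly integrable systems with an orbit whose actions visit almost all of the projected
energy level. Their proof follows resonance lines through a strong double resonance. It
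combines a genericity theorem for classical systems on $\T^2$, chains of regular and singular
normally hyperbolic cylinders, the splitting of their invariant manifolds and a
$\lambda$--lemma. None of these will be needed here.

Diffusion for typical perturbations is a much harder problem, for which we refer to
\cite{C12,KZ12,M16} and, in the analytic category, to the recent preprint \cite{G26}.
Perturbations having an orbit with large closure are constructed in \cite{KZZ10,KS12,GK14}.
We use no result from these works.

We write $\T=\R/\Z$ and $\A^m=\T^m\times\R^m$, with coordinates $(\theta,r)$ and projection
$\Pi(\theta,r)=r$. The vector field $X^H$ of a Hamiltonian $H$ is given by
$\dot\theta=\partial_rH$, $\dot r=-\partial_\theta H$, and $\Phi^H_t$ is its flow. On $\A^3$
we set $\tb=(\theta_2,\theta_3)$, $\rb=(r_2,r_3)$ and $h(r)=\half\norm r^2$, where the norm is
Euclidean, and $\Sp$ is the unit sphere of $\R^3$. Smooth means $C^\infty$. The $C^\kappa$
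norm of a function is the supremum, over its whole domain, of the absolute values of its
derivatives of order at most $\kappa$. A set $E$ is {\em $\delta$--dense} in a set $F$ if each
point of $F$ is at distance less than $\delta$ from some point of $E$.

\begin{theorem}\label{thm:main}
Let $\kappa\geq2$ be an integer and let $U$ be any function in $C^\kappa(\T^2)$. There is a
sequence $(f_n)_{n\geq1}$ in $C^\kappa(\A^3)$, with
$$
\norm{f_n}_{C^\kappa(\A^3)}\leq\tfrac1n\qquad\text{and}\qquad
n\norm{f_n}_{C^\kappa(\A^3)}\to0,
$$
which has the following property. Given $\delta>0$, for all large enough $n$ the Hamiltonian
$$
H_n(\theta,r)=\half\norm r^2+\tfrac1nU(\tb)+f_n(\theta,r)
$$
is smooth and has a periodic orbit $\Gamma_n$ of energy $\half$ whose projection
$\Pi(\Gamma_n)$ is $\delta$--dense in $\Pi(H_n^{-1}(\half))$.
\end{theorem}

This contains Theorem 1.1 of \cite{MS14}, the residual set of potentials being the whole
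space $C^\kappa(\T^2)$. On the other hand, our orbits stay away from the double resonance at
the poles $(\pm1,0,0)$ of $\Sp$, so we do not recover the description of the dynamics near
these points which is given in that paper.

The idea is to place a weak pendulum along the equator $r_1=0$ and along finitely many
meridians. Near a separatrix, the duration of one swing can be given any large value by an
exponentially small change of energy. We choose it so that the other variables have almost
come back at the end of the swing. Each point of a separatrix is thus almost fixed by the
{\em first} return map to a small section. A small push at each return then moves the orbit
along any given arc of such points, and the finitely many errors are removed by bump
functions with disjoint supports.

Several ingredients come from earlier work. Pushing one factor once per period of a slow
pendulum is Herman's synchronized diffusion, developed by Marco and Sauzin \cite{MS03}.
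Using Poincar\'e recurrence to dispense with any study of the inner dynamics, and drifting
along an orbit of an auxiliary Hamiltonian, are ideas of Gidea, de la Llave and Seara
\cite{GLS20}. These two mechanisms are the closest to ours. Perturbations localized near
separatrices are used in \cite{D88,MS14}, and the realization of a perturbed return map by a
Hamiltonian is classical (see \cite{BCI20}). Going around multiple resonances is the strategy
of \cite{DLS13}, and routes along weak resonances added to a trigonometric polynomial also
appear in \cite{G26}. Our contribution is to arrange that a single section and a single arc
serve for the whole route, turns included, so that a direct correction replaces transversality
and shadowing. The plan is as follows.

\step In Section 2 we replace the system by a model, the product of a pendulum with a system
on $\A^2$ which is integrable away from $\rb=0$.

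\step In Section 3 we find an arc of almost fixed points for the return map of the model.

\step In Section 4 we show how to perturb this return map.

\step In Section 5 we close up an orbit along the arc and deduce the theorem.

\section{The model system}

Until Section~\ref{sec:final} we fix a real trigonometric polynomial $V$ on $\T^2$ and a
number $\delta>0$, and we study $h+\eps V$. The parameter $\eps>0$ is always assumed to be
small enough. The threshold and the constants in the symbols $O(\cdot)$ depend only on
$\kappa$, $V$, $\delta$ and the choices made in the next paragraph.

\paraga Grouping the harmonics of $V$ by direction, we write
$$
V(\tb)=v+\sum_{k\in K}V_k(k\cdot\tb),
$$
where $v\in\R$, $K\subset\Z^2$ is a finite set of pairwise nonparallel primitive vectors, and
each $V_k:\T\to\R$ is smooth with zero mean. Rational directions are dense, so we can choose a
finite set $L$ of primitive vectors, parallel neither to one another nor to any vector of $K$,
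and $b\in\,]0,\frac14[$, such that the union of meridian arcs
$$
M=\{r\in\Sp\mid \norm\rb\geq2b\ \text{ and }\ \ell\cdot\rb=0\text{ for some }\ell\in L\}
$$
is $\delta$--dense in $\Sp$. We then take $\eta\in\,]0,\frac14[$ so small that the strips
$$
B_k=\{\rb\in\R^2\mid |k\cdot\rb|\leq\eta\},\qquad k\in K\cup L,
$$
are pairwise disjoint in the region $\norm\rb\geq b$. Let $\rho:\R\to[0,1]$ be smooth,
supported in $[-\eta,\eta]$ and equal to $1$ near $0$. Finally, let $w:\T\to[0,\half]$ be a
smooth even function which vanishes on $[-\frac14,\frac14]$, takes the value $\half$ only at
the point $\half$, and satisfies $w(\half+x)=\half(1-x^2)$ for small $x$.

\paraga With $z=(\tb,\rb)\in\A^2$, our model is
\begin{align*}
N(\theta_1,r_1,z)&=\half r_1^2+\eps^2w(\theta_1)+C(z),\\
C(z)&=\half\norm\rb^2+\eps v+\eps\sum_{k\in K}\rho(k\cdot\rb)\,V_k(k\cdot\tb)
+\eps^2\sum_{\ell\in L}\rho(\ell\cdot\rb)\,w(\ell\cdot\tb).
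\end{align*}

\begin{lemma}\label{lem:average}
There is a smooth symplectic diffeomorphism $\Psi$ of $\A^3$, which moves points by $O(\eps)$,
such that for every smooth $f$ with $\norm f_{C^\kappa(\A^3)}\leq\eps^2$,
$$
\norm{(N+f)\circ\Psi-h-\eps V}_{C^\kappa(\A^3)}=O(\eps^2).
$$
\end{lemma}

\begin{proof}
Let $W_k:\T\to\R$ be a primitive of $V_k$ and set
$$
A=\sum_{k\in K}\big(1-\rho(k\cdot\rb)\big)V_k(k\cdot\tb),\qquad
G=-\sum_{k\in K}\frac{1-\rho(k\cdot\rb)}{k\cdot\rb}\,W_k(k\cdot\tb).
$$
These functions are smooth and bounded on $\A^3$, as is each of their derivatives. So $X^G$
is complete and $\Phi^G_t-{\rm Id}=O(t)$ in the $C^\kappa$ norm for $0\leq t\leq1$. Set
$\Psi=\Phi_\eps^G$. The derivative of $h$ along $X^G$ is $-r\cdot\partial_\theta G=A$. Hence,
in the $C^\kappa$ norm,
$$
h\circ\Psi=h+\int_0^\eps A\circ\Phi^G_t\,dt=h+\eps A+O(\eps^2).
$$
Moreover $N+f-h=\eps(V-A)+O(\eps^2)$, and composition with $\Psi$ changes this function by
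$O(\eps^2)$. The lemma follows by adding the two estimates.
\end{proof}

\paraga For $k=(k_2,k_3)\in K\cup L$, set $k^\perp=(-k_3,k_2)$. The {\em coordinates adapted
to $k$} are the following symplectic coordinates on the universal cover of $\A^2$:
$$
q=\frac{k\cdot\tb}{\norm k},\qquad p=\frac{k\cdot\rb}{\norm k},\qquad
\varphi=\frac{k^\perp\cdot\tb}{\norm k},\qquad I=\frac{k^\perp\cdot\rb}{\norm k}.
$$
The region $\{\rb\in B_k,\ |I|>b\}$ meets no other strip, so that near it $C$ has the form
\begin{equation}\label{eq:split}
C=F(q,p)+\half I^2.
\end{equation}
This region is invariant, since $I$ is conserved in it and $\rb$ is constant on the edges of
the strip. There $(q,p)$ evolves independently of $(\varphi,I)$, and $\dot\varphi=I$. If
$\rb$ lies in no strip the motion is free, and the same description holds near
$\T^2\times\{\rb\}$ in rotated coordinates whose $I$--axis contains $\rb$.

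\paraga For $\lambda\geq1$, consider the pendulum
$P_\lambda(q,p)=\half p^2+\eps^2w(\lambda q)$ and a solution which starts with
$$
|\lambda q|\leq\tfrac14,\qquad p=\pm\sqrt{\eps^2+2e}.
$$
The value $e=0$ corresponds to the separatrices. If $e>0$, then $q$ is monotone, and we let
$T_\lambda(e)$ be the time it takes to vary by $1/\lambda$. After this time $p$ recovers its
initial value. If $e<0$ is small and the solution starts at $q=0$, it turns back just before
the top of the potential. We then let $T_\lambda(e)$ be the time of its first return to
$q=0$, where it arrives with the opposite momentum.

\begin{lemma}\label{lem:time}
The function $T_\lambda$ is strictly decreasing on $]0,+\infty[$. Given a sign and a sequence
$t_j\to+\infty$, for large $j$ there are numbers $e_j$ of that sign such that
$$
T_\lambda(e_j)=t_j\qquad\text{and}\qquad t_je_j\to0.
$$
\end{lemma}

\begin{proof}
We have $T_\lambda(e)=\int|dq|/|p|$ with $p^2=2e+\eps^2(1-2w(\lambda q))$, which gives the
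monotonicity. At a small distance $x$ from the top, $p^2=2e+\eps^2\lambda^2x^2$. Integrating
explicitly there, we see that on each side of $0$ the function $T_\lambda$ is continuous, and
that $T_\lambda(e)-\frac1{\eps\lambda}\log\frac1{|e|}$ stays bounded as $e\to0$. The
intermediate value theorem provides $e_j$, which is exponentially small in $t_j$.
\end{proof}

\section{An arc of almost fixed points for $N$}

\subsection{The section and its return map}

Let $\norm\tb$ denote the distance from $\tb$ to $0$ in $\T^2$, and set
$$
D=\big\{z\in\A^2\mid \norm\tb<\eps^2,\ \ 1-2C(z)>\tfrac14\eps^2\big\},\qquad
\Sigma=\big\{N=\half,\ \theta_1=0,\ z\in D\big\}.
$$
We regard $D$ as a bounded open subset of $\R^4$. We identify $\Sigma$ with
$D\times\{+,-\}$, the pair $(z,\sigma)$ standing for the point with
$r_1=\sigma\sqrt{1-2C(z)}$. On $\Sigma$ we have $\frac\eps2<|r_1|<\frac32$. Since $w$ vanishes
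on $[-\frac14,\frac14]$,
\begin{equation}\label{eq:free}
\Phi^N_t(0,r_1,z)=\big(tr_1,r_1,\Phi^C_t(z)\big)\qquad\text{for }|t|\leq\tfrac18,\ |r_1|<2.
\end{equation}
In particular, two passages of a solution through $\Sigma$ are more than $\frac18$ apart in
time. Let $R$ be the first return map of $N$ to $\Sigma$, defined at the points which do
return.

\begin{definition}
For $x,x'\in\Sigma$, we write $x\goes x'$ when $(x,x')$ belongs to the closure of the graph
of $R$, that is, when there are points $x_j\to x$ such that $R(x_j)\to x'$.
\end{definition}

This relation is closed. We will check it on the separatrices of our pendulums, namely on
the sets
$$
Z_0=\{z\in D\mid 2C(z)=1-\eps^2\},\qquad
Z_\ell=\{z\in D\mid p=\eps,\ |I|>b,\ 2C(z)<1-\eps^2\},
$$
where $\ell\in L$ and $p,I$ are the coordinates adapted to $\ell$. Let
$Z=Z_0\cup\bigcup_{\ell\in L}Z_\ell$.

\begin{prop}\label{prop:return}
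Let $\sigma=\pm$. Then $(z,\sigma)\goes(z,\sigma)$ for every $z\in Z$, and
$(z,\sigma)\goes(z,-\sigma)$ for every $z\in Z_0$.
\end{prop}

\begin{proof}
In both cases below we give an energy $e_j$ to a pendulum in order to prescribe the duration
$t_j$ of its swing, as in Lemma~\ref{lem:time}. We take this energy from the term $\half I^2$
in (\ref{eq:split}), replacing $I\neq0$ by the number $I_j$ of the same sign with
$I_j^2=I^2-2e_j$. Since $t_je_j\to0$, the effect on the angle $\varphi$ is negligible:
\begin{equation}\label{eq:phase}
t_j(I_j-I)\to0.
\end{equation}

\step{\em The equator.} Let $z\in Z_0$ and $\sigma'=\pm\sigma$. On the level $2C=1-\eps^2$
we have $\norm\rb=1+O(\eps)$ and $\partial_{\rb}C=\rb+O(\eps)$, so this level is compact and
regular. By Poincar\'e's theorem, applied to its Liouville measure, the recurrent points of
$\Phi^C$ are dense in it. As $\goes$ is closed, we may therefore assume that
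$\Phi^C_{t_j}(z)\to z$ for some sequence $t_j\to+\infty$.

Either $\rb$ lies in no strip, or it lies in some $B_k$, in which case $|p|<\frac14$ and so
$|I|>b$. In both situations (\ref{eq:split}) applies along the orbit of $z$, with $I\ne0$.
Choose $e_j$ by Lemma~\ref{lem:time} with $\lambda=1$, positive if $\sigma'=\sigma$ and
negative otherwise. Let $z_j$ be obtained from $z$ by replacing $I$ by $I_j$. Then
$z_j\to z$. The points $\Phi^C_{t_j}(z_j)$ and $\Phi^C_{t_j}(z)$ differ only by $I_j-I$ in the
variable $I$ and by $t_j(I_j-I)$ in the variable $\varphi$. So $\Phi^C_{t_j}(z_j)\to z$ by
(\ref{eq:phase}).

Since $C(z_j)=C(z)-e_j$, the point $(z_j,\sigma)$ has $r_1^2=\eps^2+2e_j$. Its orbit thus
returns to $\theta_1=0$ for the first time at $t_j$, with $r_1$ of sign $\sigma'$. For large
$j$ this return takes place in $\Sigma$, and
$R(z_j,\sigma)=(\Phi^C_{t_j}(z_j),\sigma')\to(z,\sigma')$.

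\step{\em The meridians.} Let $z\in Z_\ell$ and $\lambda=\norm\ell$. We use the coordinates
adapted to $\ell$ and the lift of $z$ for which $\tb$ is close to $0$, so that $|q|<\eps^2$.
In the region $|p|<2\eps$, $|I|>b$, we have
$$
C=\eps v+P_\lambda(q,p)+\half I^2.
$$
At the point $(z,\sigma)$ this gives $r_1^2=1-2\eps v-\eps^2-I^2$, and $r_1^2>\eps^2$ by
definition of $Z_\ell$. So the pendulum $(\theta_1,r_1)$ rotates, with a period $T$ which
increases with $|I|$ by Lemma~\ref{lem:time}. Thus $|I|T$ is a strictly increasing function
of $|I|$. Changing $I$ slightly, and using again that $\goes$ is closed, we may assume that
$IT/\lambda$ is irrational.

Take $\ell'\in\Z^2$ with $\ell\cdot\ell'=1$. The integer translations by $\ell'$ and
$\ell^\perp$ add to $(q,\varphi)$ the vectors $(1/\lambda,c)$ and $(0,\lambda)$ respectively,
for some real $c$. By irrationality there are integer multiples $t_j\to+\infty$ of $T$ such
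that $t_jI\to c$ modulo $\lambda$. Choose $e_j>0$ by Lemma~\ref{lem:time}, and let $z_j$ be
obtained from $z$ by replacing $(p,I)$ by $(\sqrt{\eps^2+2e_j},I_j)$.

Then $z_j\to z$ and $C(z_j)=C(z)$, so $r_1$ and $T$ are unchanged. Along the orbit of
$(z_j,\sigma)$, at time $t_j$ the variables $\theta_1,r_1,p,I$ have their initial values,
while $(q,\varphi)$ has increased by $(1/\lambda,t_jI_j)$. By (\ref{eq:phase}), the point
reached tends to $(z,\sigma)$, and it lies in $\Sigma$ for large $j$.

It remains to see that this return is the first one. At any passage through $\Sigma$, the
variable $q$ is within $\eps^2$ of $\frac1\lambda\Z$. During $[0,t_j]$ it increases by exactly
$1/\lambda$, and its speed is at least $\eps$ within $\frac1{4\lambda}$ of $\frac1\lambda\Z$.
A passage can therefore occur only within time $2\eps<\frac18$ of $0$ or of $t_j$. As
passages are more than $\frac18$ apart, there is none in $]0,t_j[$.
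\end{proof}

\subsection{The arc}

\begin{lemma}\label{lem:arc}
There are a smooth function $g$ with compact support in $D$ and an injective solution
$\gamma:[0,1]\to D$ of $X^g$ such that:
\begin{itemize}
\item $\gamma$ takes its values in $Z$, and $\gamma(0),\gamma(1)\in Z_0$;
\item the projection by $\Pi$ of the subset $\gamma([0,1])\times\{+,-\}$ of $\Sigma$ is
$2\delta$--dense in $\Sp$.
\end{itemize}
\end{lemma}

\begin{proof}
Set $a=\sqrt{1-\eps^2-2\eps v}$. In the $\rb$--plane, let $Y$ be the union of the circle
$\norm\rb=a$ and, for each $\ell\in L$, of the two segments
$\{p=\eps,\ 2b\leq\norm\rb\leq a\}$. Each segment has one end on the circle. There is a smooth
path $u:\R\to Y$ with $u([0,1])=Y$ and with $u(0),u(1)$ on the circle: go around the circle
and run back and forth along each segment, stopping to infinite order at each corner.

Set $\tb(s)=(\half\eps^2s,0)$, and define $\mu(s)\in[\half,2]$ by
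$$
2C\big(\tb(s),\mu\,u(s)\big)=\norm{u(s)}^2+2\eps v.
$$
The left-hand side is $\mu^2\norm u^2+O(\eps)$, its derivative in $\mu$ is
$2\mu\norm u^2+O(\eps)$, and $\norm u\geq2b$. So $\mu(s)$ exists, is unique and is smooth in
$s$. For $s\in[0,1]$ it equals $1$ when $u(s)$ is on a segment, because $u(s)$ then lies only
in the strip $B_\ell$, and $w(\ell\cdot\tb(s))=0$.

The path $\gamma(s)=(\tb(s),\mu(s)u(s))$, $s\in[0,1]$, is injective since $\tb(s)$ is. It
lies in $Z_0$ when $\norm{u(s)}=a$, and in some $Z_\ell$ otherwise. The set in the second item
contains the points $(\pm\sqrt{1-\norm\rb^2-2\eps v},\rb)$ for all $\rb$ on the segments.
These form a set which converges to $M$ in the Hausdorff distance as $\eps\to0$, and so is
$2\delta$--dense in $\Sp$.

Finally, $\gamma$ runs along a graph $\theta_3=0$, $\rb=(\alpha(\theta_2),\beta(\theta_2))$,
with $\alpha,\beta$ smooth on $\R$. By Hamilton's equations it is a solution for the function
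$$
\half\eps^2\big(r_2-\alpha(\theta_2)-\beta'(\theta_2)\,\theta_3\big).
$$
We obtain $g$ by multiplying this function by a cutoff equal to $1$ near $\gamma([0,1])$.
\end{proof}

\section{Construction of the perturbation}

The section $\Sigma$ consists of two copies of the open set $D\subset\R^4$, so functions on
$\Sigma$ have $C^\kappa$ norms and Hamiltonian flows. We now show that $R$ can be composed
with the time-one maps of two small functions. The first one will produce the drift and the
second one will correct the errors.

\begin{lemma}\label{lem:kick}
There is $\nu>0$, depending on $\eps$, with the following property. Let $g_1,g_2$ be smooth
compactly supported functions on $\Sigma$ with $C^\kappa$ norms less than $\nu$, and set
$Q=\Phi_1^{g_2}\circ\Phi_1^{g_1}$. Then there is a smooth function $f$, vanishing on $\Sigma$,
with $\norm f_{C^\kappa(\A^3)}\leq\eps^2$, such that the solution of $N+f$ issued from
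$x\in\Sigma$ reaches $R(Q(x))$ at a positive time, whenever this point is defined.
\end{lemma}

\begin{proof}
By (\ref{eq:free}), the map $(\tau,r_1,y)\mapsto\Phi^N_\tau(0,r_1,y)$ is a diffeomorphism from
$]0,\frac18[\,\times\{0<|r_1|<2\}\times D$ onto an open set $\mathcal O$ disjoint from
$\Sigma$. Its inverse is given by $\tau=\theta_1/r_1$ and $y=\Phi^C_{-\tau}(z)$. Fix smooth
functions $\psi_1,\psi_2$ of integral $1$, with compact supports in $]0,\frac1{16}[$ and
$]\frac1{16},\frac18[$ respectively. Fix also a smooth function $\chi$ with compact support in
$\{0<|r_1|<2\}$, equal to $1$ on $J=\{\frac\eps3<|r_1|<\frac74\}$. We set $f=0$ outside
$\mathcal O$ and
$$
f=\chi(r_1)\big(\psi_1(\tau)\,g_1(y,\sigma)+\psi_2(\tau)\,g_2(y,\sigma)\big)
\qquad\text{in }\mathcal O,
$$
where $\sigma$ is the sign of $r_1$. This function is smooth with compact support in
$\mathcal O$. Each derivative of $\tau$ and $y$ is bounded on the part of $\mathcal O$ where
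$\chi\neq0$, so $\norm f_{C^\kappa}\leq\eps^2$ if $\nu$ is small enough.

Follow the solution of $N+f$ from $x\in\Sigma$ across $\mathcal O$. As long as $r_1\in J$, the
function $f$ depends only on $\tau$ and $z$. Its Poisson bracket with $\tau$ therefore
vanishes, and $\dot\tau=1$. Since $\Phi^C_{-\tau}$ is symplectic, it follows that
$$
\dot y=\psi_1(\tau)X^{g_1}(y,\sigma)+\psi_2(\tau)X^{g_2}(y,\sigma).
$$
In particular $y$ stays in $D$. Conservation of energy gives $r_1^2=1-2C(y)-2f$, where
$\frac14\eps^2<1-2C(y)<\frac94$, so $r_1$ does remain in $J$ if $\nu$ is small enough. At time
$\frac18$ the solution is thus at the point $\Phi^N_{1/8}(Q(x))$.

Every point of $\mathcal O\cap N^{-1}(\half)$ comes from $\Sigma$ under $\Phi^N$ in a positive
time less than $\frac18$. Hence the $N$--orbit of $Q(x)$ avoids $\mathcal O$ from time
$\frac18$ until its first return to $\Sigma$. This piece of orbit is then also a solution of
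$N+f$, and it ends at $R(Q(x))$.
\end{proof}

\section{Periodic orbits and proof of Theorem~\ref{thm:main}}

\subsection{Closing an orbit along the arc}

\begin{prop}\label{prop:orbit}
There is a smooth function $f$ with $\norm f_{C^\kappa(\A^3)}\leq\eps^2$ such that $N+f$ has
a periodic orbit of energy $\half$ whose projection is $3\delta$--dense in $\Sp$.
\end{prop}

\begin{proof}
Let $g$ and $\gamma$ be given by Lemma~\ref{lem:arc}, and $\nu$ by Lemma~\ref{lem:kick}. The
orbit will follow $\gamma$ in the hemisphere $r_1>0$ and come back along it in the hemisphere
$r_1<0$.

\step{\em The drift.} For an integer $m\geq1$, set $g_1(z,\sigma)=\frac\sigma m\,g(z)$ and
$Q_1=\Phi_1^{g_1}$. Consider the $2m$ distinct points of $\Sigma$, indexed modulo $2m$,
$$
x_i=\big(\gamma(\tfrac im),+\big),\qquad x_{m+i}=\big(\gamma(1-\tfrac im),-\big),
\qquad 0\leq i<m.
$$
Fix $m$ so large that $\norm{g_1}_{C^\kappa}<\nu$ and that the points $\Pi(x_i)$ are
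$\frac52\delta$--dense in $\Sp$. We have $Q_1(x_i)=x_{i+1}$, except for $i=m-1$ and $i=2m-1$.
In these two cases $Q_1(x_i)$ and $x_{i+1}$ lie over the same endpoint of $\gamma$, with
opposite signs. Proposition~\ref{prop:return} therefore gives
\begin{equation}\label{eq:chain}
Q_1(x_i)\goes x_{i+1}\qquad\text{for all }i.
\end{equation}

\step{\em The correction.} The points $Q_1(x_i)$ are distinct. Fix smooth functions $\chi_i$
on $\Sigma$ with pairwise disjoint compact supports, such that $\chi_i=1$ on an open ball
centered at $Q_1(x_i)$. {\em After} these choices, (\ref{eq:chain}) provides points $y_i$ such
that $y_i$ and $R(y_i)$ are as close as we wish to $Q_1(x_i)$ and $x_{i+1}$ respectively. Then
$y_i$ and $Q_1(R(y_{i-1}))$ both lie in the $i$th ball, and their difference
$$
d_i=y_i-Q_1(R(y_{i-1}))\in\R^4
$$
is as small as we wish. Let $\Lambda_i$ be the linear form on $\R^4$ whose Hamiltonian vector
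field is the constant $d_i$, and set $g_2=\sum_i\chi_i\Lambda_i$. We choose the $y_i$ so that
$\norm{g_2}_{C^\kappa}<\nu$ and so that the points $\Pi(R(y_i))$ are $3\delta$--dense in
$\Sp$.

In the $i$th ball $X^{g_2}=d_i$, so the map $Q=\Phi_1^{g_2}\circ Q_1$ sends $R(y_{i-1})$
exactly to $y_i$. With $f$ as in Lemma~\ref{lem:kick}, the solution of $N+f$ issued from
$R(y_{i-1})$ reaches $R(y_i)$, for each $i$ modulo $2m$. All the points $R(y_i)$ thus lie on
one periodic orbit, whose energy is $\half$ since $f$ vanishes on $\Sigma$.
\end{proof}

\subsection{Asymptotic density: end of the proof}\label{sec:final}

Let $U\in C^\kappa(\T^2)$. For each integer $j\geq1$, choose a real trigonometric polynomial
$V^{(j)}$ with $\norm{U-V^{(j)}}_{C^\kappa(\T^2)}\leq\frac1{2j}$.

\step Apply Proposition~\ref{prop:orbit} and Lemma~\ref{lem:average} with $V=V^{(j)}$,
$\delta=\frac1j$ and $\eps=\frac1n$. The map $\Psi^{-1}$ sends the orbits of $N+f$ to those of
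the smooth Hamiltonian $H_{j,n}=(N+f)\circ\Psi$, and moves points by $O(\eps)$. So there is
$n_j$ such that, for all $n\geq n_j$,
$$
\norm{H_{j,n}-h-\tfrac1nV^{(j)}}_{C^\kappa(\A^3)}\leq\tfrac1{2jn}
$$
and $H_{j,n}$ has a periodic orbit of energy $\half$ whose projection is $\frac4j$--dense in
$\Sp$. We may assume that $(n_j)$ is strictly increasing.

\step Set $f_n=0$ for $n<n_1$. For $n_j\leq n<n_{j+1}$, set $f_n=H_{j,n}-h-\frac1nU$, so that
$H_n=H_{j,n}$, and let $\Gamma_n$ be the orbit just found. Then
$\norm{f_n}_{C^\kappa(\A^3)}\leq\frac1{jn}$, and $j\to\infty$ as $n\to\infty$.

\step If $H_n(\theta,r)=\half$, the distance from $r$ to $\Sp$ is at most
$\big|\norm r^2-1\big|\leq\frac2n(\norm U_{C^0}+1)$. Therefore $\Pi(\Gamma_n)$ is
$\delta_n$--dense in $\Pi(H_n^{-1}(\half))$, where
$$
\delta_n=\tfrac4j+\tfrac2n\big(\norm U_{C^0}+1\big)\longrightarrow0.
$$
Theorem~\ref{thm:main} is proved.\qed

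\end{document}
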